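# A Dirac Bracket Compatible with Fractional Dynamics: Phase Space, Degrees of Freedom and Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equal-time Dirac bracket proposed for constrained systems with Riemann–Liouville derivatives is incompatible with their equations of motion. We derive a compatible bracket from the action. At fractional order $\alpha$, Dirac's constraint matrix is replaced by a Hermitian matrix $C_\alpha$. We treat $2n$ variables and $m$ constraints, allowing nonlinear Hamiltonians and constraints under a growth condition at the ends of the time interval. We give a necessary and sufficient condition for the conserved two-form to be nondegenerate. The phase space then has dimension $2n-m-\nu$, where $\nu$ counts the zeros of the endpoint determinant $\det C_\theta$ in $\alpha<\theta<2-\alpha$. For linear constraints and vanishing Hamiltonian the bracket is obtained in closed form, and it tends to Dirac's as $\alpha\to1$. We also construct and quantize an exact family of motions of the relativistic particle of order $1/2$.

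## I. Introduction

Dirac's bracket [1] allows second-class constraints to be imposed as operator identities, and it is preserved by the time evolution. Both properties are needed for canonical quantization.

Riewe [2] introduced fractional derivatives into mechanics to describe nonconservative forces, and constrained examples followed [3]. Abreu and Godinho [4] wrote constrained Hamilton equations with left and right Riemann–Liouville (RL) derivatives. They proposed a fractional Dirac bracket and applied it to a relativistic particle. Their final bracket has Dirac's equal-time form, and its derivation uses RL derivatives in the ordinary chain rule. We show below that it cannot hold along the solutions. Later work treated a fractional symplectic algorithm [5] and Noether theorems for singular fractional systems [6].

There is also a general theory of nonlocal Lagrangians. It provides a conserved two-form on the space of solutions [7,8], and has been applied formally to fractional derivatives [9]. Bernardes, Erler and Fırat [10] expressed this form as a commutator with a smoothed step function. With Khavkine [11], they showed that the Peierls bracket [12] inverts it. We use both ideas. These general formalisms take the solution space and the propagators as input. They do not tell us whether a constrained RL system has a phase space, what its dimension is, or which constraints are second class.

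We answer these questions here. The ingredients have precedents: endpoint exponents of two-sided fractional equations [13,14], Möbius covariance of fractional operators [15], and Fredholm theory with exponential weights [16], including its use for nonlocal and nonlocal Hamiltonian equations [17]. To our knowledge, the constraint criterion, the counting formula, the closed bracket, the nonlinear phase space and the particle solutions are new.

Section II sets up the variational problem. Section III treats linear constraints and derives the bracket. Section IV contains the main result, for nonlinear systems, and the quantization. Section V treats the relativistic particle, and Section VI gives the conclusions.

## II. Fractional Variational Principle

### A. The fractional calculus

Let $0<\alpha<1$, $t\in(a,b)$ and $T=b-a$. The RL operators [13] are

$$I_+^\mu f=\int_a^t\frac{(t-s)^{\mu-1}}{\Gamma(\mu)}f(s)\,ds,\qquad I_-^\mu f=\int_t^b\frac{(s-t)^{\mu-1}}{\Gamma(\mu)}f(s)\,ds,\qquad D_\pm=\pm\frac{d}{dt}I_\pm^{1-\alpha}.$$

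They become translation invariant after a change of time. Put

$$\rho=\frac{(t-a)(b-t)}{T},\qquad r=\ln\frac{t-a}{b-t}.\tag{1}$$

Then $dt=\rho\,dr$, $\rho=T/(2\cosh\frac r2)^2$ and $t-s=2\sqrt{\rho(t)\rho(s)}\,\sinh\frac{r(t)-r(s)}2$. Substitution gives

$$I_+^\alpha\big[\rho^{-\frac{1+\alpha}2}f\big]=\frac{\rho^{\frac{\alpha-1}2}}{\Gamma(\alpha)}\int_0^\infty\Big(2\sinh\frac v2\Big)^{\alpha-1}f(r-v)\,dv.\tag{2}$$

For $f=e^{\sigma r}$ with $\mathrm{Re}\,\sigma>(\alpha-1)/2$, the integral is a beta function and equals $\Gamma(\alpha)e^{\sigma r}/k(\sigma)$, where

$$k(\sigma)=\frac{\Gamma(\frac{1+\alpha}2+\sigma)}{\Gamma(\frac{1-\alpha}2+\sigma)}=\gamma(\sigma)\cos\pi\Big(\sigma-\frac\alpha2\Big).\tag{3}$$

Here $\gamma(\sigma)=\Gamma(\frac{1+\alpha}2+\sigma)\Gamma(\frac{1+\alpha}2-\sigma)/\pi$. It is even, analytic and nonzero for $|\mathrm{Re}\,\sigma|<(1+\alpha)/2$.

We apply $D_+$ to (2), continue analytically in $\sigma$, and reflect time to treat $D_-$. This yields

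$$D_\pm\big[\rho^{\frac{\alpha-1}2}f\big]=\rho^{-\frac{1+\alpha}2}\,k(\pm\partial_r)f\tag{4}$$

for exponentials in that strip. By Fourier inversion and density, (4) holds in the sense of distributions for $f\in e^{cr}L^2(\mathbb R)$ with $|c|<(1+\alpha)/2$. Stirling's formula gives, uniformly for $|c|\le1/2$,

$$|\omega|^{-\alpha}k(c+i\omega)\to e^{\pm i\pi\alpha/2}\qquad(\omega\to\pm\infty).\tag{5}$$

Finally, for $\chi$ smooth on $[a,b]$, differentiation under the integral gives

$$[D_+,\chi]f(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_a^t\frac{\chi(t)-\chi(s)}{(t-s)^{1+\alpha}}f(s)\,ds,\tag{6}$$

and $[D_-,\chi]$ is minus the transpose of this operator.

### B. Equations of motion and the conserved two-form

The Hamilton equations of Ref. [4] contain independent pairs $(q,p)$ and $(Q,P)$, where $P$ is called $\pi$ in that paper. We group them as $x=(q,P)$ and $y=(p,Q)$, and write $z=(x,y)\in\mathbb R^{2n}$. Let $H(t,z)$ and $\phi(t,z)\in\mathbb R^m$ be smooth. Compactly supported variations of $\int(y\cdot D_+x-H-\lambda\cdot\phi)\,dt$ give

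$$D_+x=\partial_y(H+\lambda\cdot\phi),\qquad D_-y=\partial_x(H+\lambda\cdot\phi),\qquad\phi=0.\tag{7}$$

Consider first $H=0$ without constraints. The solutions are $x=\xi(t-a)^{\alpha-1}$ and $y=\eta(b-t)^{\alpha-1}$. Any bilinear bracket on the solutions therefore satisfies

$$\{x_i(t),y_j(t)\}=[(t-a)(b-t)]^{\alpha-1}\{\xi_i,\eta_j\}.$$

This cannot equal $\delta_{ij}$ at all times, which is the value prescribed in [4]. The same obstruction applies to commutators.

To find the correct bracket we must specify the solutions. Fix $0<\delta<1/2$ and write

$$z=\rho^{\frac{\alpha-1}2}\zeta,\qquad\lambda=\rho^{-\frac{1+\alpha}2}\ell,\qquad u=(\zeta,\ell).$$

Let $\mathsf H^s$ denote the Sobolev spaces in $r\in\mathbb R$. Define

$$X=\mathsf H^{1+\alpha}\times\mathsf H^1,\qquad X_\pm=e^{\pm\delta r}X,\qquad X_0=\cosh(\delta r)X=X_++X_-.$$

Define $Y_\pm$ and $Y_0$ in the same way from $Y=\mathsf H^1\times\mathsf H^{1+\alpha}$. Elements of $X_+$ decay in the past and those of $X_-$ decay in the future.

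A *motion* is a solution of (7) with $u\in X_0$. It satisfies

$$|z|\le\mathrm{const}\cdot\rho^{-\beta},\qquad\beta=\delta+\frac{1-\alpha}2<1-\frac\alpha2.$$

By (4), the linearization of (7) about a motion is

$$\mathcal L=\begin{pmatrix}K(\partial_r)-W&-\phi_z^T\\-\phi_z&0\end{pmatrix},\qquad K(\sigma)=\begin{pmatrix}0&k(-\sigma)\\k(\sigma)&0\end{pmatrix},\tag{8}$$

with $W=\rho^\alpha\partial_z^2(H+\lambda\cdot\phi)$. Its null vectors in $X_0$ are the *Jacobi fields*. We write $\langle\,,\rangle$ for the $L^2(dr)$ pairing. Since $K(\sigma)^T=K(-\sigma)$, the operator $K(\partial_r)$ is symmetric between the weights $e^{\delta r}$ and $e^{-\delta r}$.

For $u,\tilde u\in X_0$ define

$$\Omega(u,\tilde u)=\frac\alpha T\int_a^b\big(I_+^{1-\alpha}x\cdot\tilde y-I_+^{1-\alpha}\tilde x\cdot y\big)\,dt.\tag{9}$$

For functions of size $\rho^{-\beta}$, each term converges absolutely exactly when $\beta<1-\alpha/2$. This is the reason for taking $\delta<1/2$. Thus $\Omega$ is a bounded constant two-form on $X_0$, and in particular it is closed.

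Equation (6) gives

$$\langle\tilde u,[\mathcal L,\chi]u\rangle=\int_a^b\dot\chi(\tau)\,\Omega_\tau\,d\tau,\tag{10}$$

$$\Omega_\tau=\frac{\alpha}{\Gamma(1-\alpha)}\int_a^\tau ds\int_\tau^b dt\,\frac{x(s)\cdot\tilde y(t)-\tilde x(s)\cdot y(t)}{(t-s)^{1+\alpha}}.$$

For $\chi=(t-a)/T$, expression (10) equals $\Omega(u,\tilde u)$.

Now let $u,\tilde u$ be Jacobi fields and let $\chi$ have compact support in $(a,b)$. The left side of (10) becomes $\langle\mathcal L\tilde u,\chi u\rangle-\langle\chi\tilde u,\mathcal Lu\rangle=0$. Hence $\Omega_\tau=\Omega$ for every $\tau$. So (9) is the conserved form of Refs. [8,10] for this action.

## III. Linearly Constrained Systems

For any constraints, define the Hermitian matrices

$$C_\theta=e^{i\pi\theta/2}R+e^{-i\pi\theta/2}R^T,\qquad R_{ij}=\partial_x\phi_i\cdot\partial_y\phi_j.\tag{11}$$

At $\theta=1$ we have $C_1=i\{\phi,\phi\}$, which is Dirac's matrix. In this section $H=0$ and $\phi=\Phi z$ with $\Phi$ constant. We call this the *free system* and assume the fractional second-class condition

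**(A)** $\quad\det C_\alpha\neq0$.

Since $\det C_\theta$ is a trigonometric polynomial, ordinary second-class constraints satisfy (A) for all but finitely many $\alpha$.

### A. Counting the degrees of freedom

The operator (8) is now $\mathcal L^0=L(\partial_r)$. With $k_\pm=k(\pm\sigma)$, a Schur complement gives

$$L(\sigma)=\begin{pmatrix}K(\sigma)&-\Phi^T\\-\Phi&0\end{pmatrix},\qquad\det L=(-1)^{n+m}(k_+k_-)^{n-m}\det(k_-R+k_+R^T).\tag{12}$$

The determinant is a homogeneous polynomial of degree $N=2n-m$ in $k_+,k_-$. By (3),

$$2e^{i\pi\sigma}k_\pm/\gamma=e^{\mp i\pi\alpha/2}e^{2\pi i\sigma}+e^{\pm i\pi\alpha/2}.$$

Therefore $(2e^{i\pi\sigma}/\gamma)^N\det L$ is a polynomial in $e^{2\pi i\sigma}$. Its coefficients of degree $N$ and of degree $0$ both equal $(-1)^{n+m}\det C_\alpha\ne0$. So $\det L$ has exactly $N$ zeros, with multiplicity, in $-\frac12<\mathrm{Re}\,\sigma\le\frac12$.

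On the line $\sigma=\frac12+is$ we have $k_\pm=\pm\gamma\sin\pi(\frac\alpha2\mp is)\ne0$. Hence

$$\frac{k_-}{k_+}=e^{i\pi\theta},\qquad\theta=1+\frac2\pi\arctan\Big(\cot\frac{\pi\alpha}2\,\tanh\pi s\Big).$$

The map $s\mapsto\theta$ is an analytic diffeomorphism of $\mathbb R$ onto $(\alpha,2-\alpha)$. On this line $\det L$ equals $\det C_\theta$ times a nonvanishing analytic factor. The number of zeros in the open strip $|\mathrm{Re}\,\sigma|<\frac12$ is therefore

$$\boxed{\,d=2n-m-\nu,\qquad\nu=\#\{\theta\in(\alpha,2-\alpha):\det C_\theta=0\}\,}\tag{13}$$

with multiplicities. Let $\delta_0$ be the largest $|\mathrm{Re}\,\sigma|$ among these $d$ zeros, or $0$ if there are none. From now on $\delta_0<\delta<1/2$.

Put $\langle\omega\rangle=(1+\omega^2)^{1/2}$ and consider

$$\begin{pmatrix}\langle\omega\rangle^{-\alpha}K(\pm\delta+i\omega)&-\Phi^T\\-\Phi&0\end{pmatrix}.\tag{14}$$

This matrix is invertible for finite $\omega$ by the choice of $\delta$. Its limits at $\omega=\pm\infty$ are invertible by (5), (12) and (A). Multiplying it by $\mathrm{diag}(1,\langle\omega\rangle^{-\alpha})$ on the left and $\mathrm{diag}(\langle\omega\rangle^{\alpha},1)$ on the right gives $L(\pm\delta+i\omega)$. By Plancherel's theorem, $\mathcal L^0:X_\pm\to Y_\pm$ has a bounded inverse $G_\pm$. These are the retarded and advanced propagators. It follows that $\mathcal L^0:X_0\to Y_0$ is onto.

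Let $\Delta=G_+-G_-$ on $Y_+\cap Y_-$. Its range consists of Jacobi fields. Conversely, write a Jacobi field as $u=u_++u_-$ with $u_\pm\in X_\pm$. Then $f=\mathcal L^0u_+=-\mathcal L^0u_-$ lies in $Y_+\cap Y_-$, and $u=\Delta f$.

For $f\in C_c^\infty$, put $\hat f(\sigma)=\int e^{-\sigma r}f\,dr$. Since $L^{-1}$ grows at most polynomially at large $|\mathrm{Im}\,\sigma|$, a contour shift gives

$$\Delta f(r)=\oint\frac{d\sigma}{2\pi i}\,e^{\sigma r}L(\sigma)^{-1}\hat f(\sigma).\tag{15}$$

The contour runs counterclockwise in the strip and encloses the $d$ zeros.

Near a zero $\sigma_0$, the Smith form writes $L$ as $\mathrm{diag}((\sigma-\sigma_0)^{j_i})$ between invertible analytic factors. The finite Taylor expansions of $\hat f$ at the zeros can be prescribed freely. So the principal parts of $L^{-1}\hat f$ at $\sigma_0$ span a space of dimension $\sum_i j_i$, which is the order of the zero. Distinct principal parts give distinct exponential polynomials in (15). By density of $C_c^\infty$, the range of $\Delta$ has dimension $d$.

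Thus the free motions form a space of dimension (13). Two examples show how this count differs from Dirac's.

* If $R$ is symmetric and invertible, the constraints Poisson-commute but satisfy (A). Then $\nu=m$ and $d=2n-2m$. This is Dirac's first-class count, reached without gauge fixing.
* Take $n=m=2$, $\phi_1=x_1+y_1-y_2$ and $\phi_2=x_2+y_1+y_2$. These are ordinary second-class constraints, and $\det C_\theta=4\cos\pi\theta$. Hence $d=2$ for $\alpha>1/2$, but $d=0$ for $\alpha<1/2$. Below $1/2$ the solutions have the borderline size $\rho^{\alpha/2-1}$ and are no longer motions.

### B. The fractional Dirac bracket

The next argument is that of Ref. [11], carried out in our function spaces. It applies to any operator (8) that is invertible from $X_\pm$ to $Y_\pm$ for both signs.

Take $\chi=(t-a)/T=(1+e^{-r})^{-1}$. Since $2\delta<1$, we have $\chi X_0\subset X_+$ and $(1-\chi)X_0\subset X_-$. For $f\in Y_+\cap Y_-$ it follows that

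$$\chi\Delta f-G_+f=-(1-\chi)G_+f-\chi G_-f\in X_+\cap X_-.$$

By symmetry of $\mathcal L$, every Jacobi field $\tilde u$ annihilates $\mathcal L(X_+\cap X_-)$. Equation (10) then gives

$$\Omega(\Delta f,\tilde u)=\langle\tilde u,\mathcal L\chi\Delta f\rangle=\langle\tilde u,f\rangle.\tag{16}$$

If $\tilde u$ is $\Omega$-orthogonal to all Jacobi fields, (16) forces $\tilde u=0$. So $\Omega$ is nondegenerate.

On a finite-dimensional space of Jacobi fields, every differential can be written as $dF=\langle f,\cdot\rangle$ with $f\in C_c^\infty$. By (16), $\Delta f$ is the Hamiltonian vector field of $F$. Therefore

$$\{F_1,F_2\}^*=\langle f_1,(G_+-G_-)f_2\rangle.\tag{17}$$

For the free system we can evaluate (17). Introduce the auxiliary pairing

$$\{F_1,F_2\}_\sigma=\nabla F_1\cdot K(\sigma)^{-1}\nabla F_2=\frac{\partial_xF_1\cdot\partial_yF_2}{k(\sigma)}+\frac{\partial_yF_1\cdot\partial_xF_2}{k(-\sigma)}.$$

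The upper left block of $L^{-1}$ is $K^{-1}-K^{-1}\Phi^T(\Phi K^{-1}\Phi^T)^{-1}\Phi K^{-1}$. Inserting it in (15) and (17), we obtain the fractional Dirac bracket

$$\boxed{\{z_i(t),z_j(s)\}^*=[\rho(t)\rho(s)]^{\frac{\alpha-1}2}\oint\frac{d\sigma}{2\pi i}\,e^{\sigma[r(t)-r(s)]}\Big(\{z_i,z_j\}_\sigma-\{z_i,\phi\}_\sigma\{\phi,\phi\}_\sigma^{-1}\{\phi,z_j\}_\sigma\Big).}\tag{18}$$

Without constraints, the residue at $\sigma=(\alpha-1)/2$ gives

$$\{x_i(t),y_j(s)\}^*=\frac{\delta_{ij}}{\Gamma(\alpha)}\Big[\frac{(t-a)(b-s)}T\Big]^{\alpha-1},$$

which has the time dependence required in Section II B.

Suppose that $\{\phi,\phi\}$ is invertible and let $\alpha\to1$. Then $k(\sigma)\to\sigma$ and $\det L\to\pm\sigma^N\det\{\phi,\phi\}$ uniformly on $|\sigma|\le1/4$. By Hurwitz's theorem all $N$ zeros tend to the origin. Hence $\nu=0$ for $\alpha$ near $1$, and $\delta_0\to0$. On the contour $|\sigma|=1/4$ we have $\{\,,\}_\sigma\to\sigma^{-1}\{\,,\}$. So (18) converges to Dirac's bracket.

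## IV. Nonlinear Constrained Systems

We now allow nonlinear $H$ and $\phi$, restricted only near the ends of the interval.

**(B)** There are a constant matrix $\Phi$ satisfying (A) and a $\delta\in(\delta_0,\frac12)$ such that

$$h(r,v)=\rho^{\alpha+\beta}(\partial_zH)(t,\rho^{-\beta}v),\qquad\psi(r,v)=\rho^\beta\phi(t,\rho^{-\beta}v)-\Phi v$$

and all their derivatives decay exponentially as $|r|\to\infty$, uniformly for bounded $v$.

On any compact subinterval, $H$ and $\phi$ may be arbitrary smooth functions. Up to the endpoints, (B) allows affine constraints and polynomial Hamiltonians of degree $j$ with $(j-2)\beta<\alpha$. Thus quadratic Hamiltonians are always allowed. For ordinary second-class $\Phi$, any given degree is allowed when $\alpha$ is near $1$. In this section $d$ is the number (13) computed from $\Phi$.

### A. The phase space

With $v=\rho^\delta\zeta$, equations (7) become

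$$\mathcal F(u)=\mathcal L^0u-\big(\rho^{-\delta}h(r,v)+\psi_v(r,v)^T\ell,\ \rho^{-\delta}\psi(r,v)\big)=0.\tag{19}$$

The map $\mathcal F:X_0\to Y_0$ is smooth. To see this, recall that $\mathsf H^1$ and $\mathsf H^{1+\alpha}$ are Banach algebras of bounded functions. Cut off $h$ and $\psi$ at large $|v|$ and write them as Fourier integrals in $v$. The coefficients of $e^{i\xi\cdot v}$ decay rapidly with $\xi$ in the norm of $\mathsf H^2$. On bounded sets of $v\in\mathsf H^{1+\alpha}$, multiplication by $e^{i\xi\cdot v}$ has norm $O(1+|\xi|^2)$. We may therefore differentiate under the integral to any order.

The derivative of $\mathcal F$ is $\mathcal L=\mathcal L^0-V$. Here $V$ is a multiplication operator with entries $W\in\mathsf H^1$ and $\psi_v\in\mathsf H^{1+\alpha}$. Fix a motion along which $\det C_\alpha\neq0$. We compute the index of $\mathcal L$ in two steps.

*Fredholm property.* Put $\Lambda=(1-\partial_r^2)^{1/2}$. The operator $\mathcal L:X_\pm\to Y_\pm$ is equivalent to

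$$\mathrm{diag}(\Lambda,\Lambda^{1+\alpha})\,e^{\mp\delta r}\mathcal L\,e^{\pm\delta r}\,\mathrm{diag}(\Lambda^{-1-\alpha},\Lambda^{-1})$$

on $L^2$. The operators $\Lambda W\Lambda^{-1-\alpha}$ and $\Lambda^s\psi_v\Lambda^{-s}-\psi_v$, for $s=1$ and $s=1+\alpha$, are compact. Indeed, for $C_c^\infty$ coefficients they have negative order and symbols that decay in $r$. The general case is a norm limit, by the algebra property.

Modulo compact operators, we are left with the operator $M_\pm$ whose symbol is (14) with $\Phi$ replaced by $\phi_z(r)$. We use the criterion of Cordes and Herman [18]. If the matrices $A(r)$ and $B(\omega)$ are continuous on $[-\infty,\infty]$, and $A(r)+B(\omega)$ is invertible whenever $|r|+|\omega|=\infty$, then $A(r)+B(-i\partial_r)$ is Fredholm on $L^2(\mathbb R)$.

At $r=\pm\infty$ our symbol is (14), which is invertible. At $\omega=\pm\infty$ its determinant is $\pm\det C_\alpha$, evaluated on the motion. So $\mathcal L:X_\pm\to Y_\pm$ is Fredholm, with some index $i_\pm$. Since $M_+^*=M_-$, we have $i_+=-i_-$.

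*Comparison of the weights.* Split $V=V_1+V_c$, where $V_c$ has compact support and $V_1$ has small norm. Then $\mathcal L^1=\mathcal L^0-V_1$ is still invertible on $X_\pm$. On $X_0$ it is still onto, with a kernel of dimension $d$.

Let $Y^c\subset Y$ consist of the functions supported in a fixed compact interval containing the support of $V_c$. For $j=0,\pm$ put

$$X_j^c=\{u\in X_j:\mathcal L^1u\in Y^c\}.$$

If $\mathcal Lu\in Y^c$, then $u\in X_j^c$. Also, every element of $Y_j$ has the form $\mathcal L^1u=\mathcal Lu+V_cu$, with $V_cu\in Y^c$. So $\mathcal L:X_j\to Y_j$ has the same kernel and cokernel as its restriction $X_j^c\to Y^c$.

Now $X_0^c=X_\pm^c\oplus\ker\mathcal L^1$. Hence $\mathcal L:X_0\to Y_0$ is Fredholm, with index $i_0=d+i_+=d+i_-$. Together with $i_+=-i_-$, this gives

$$i_\pm=0,\qquad i_0=d.\tag{20}$$

For the given operator $\mathcal L$, this argument works for every $\delta\in(\delta_0,\frac12)$. As $\delta$ increases, the kernel in $X_0$ can only grow. The cokernel can only shrink, because the target spaces are densely nested. Since the index is constant, the Jacobi fields do not depend on $\delta$.

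Call a motion *regular* if $\det C_\alpha\ne0$ along it and no nonzero Jacobi field lies in $X_+$. The second condition says that a Jacobi field with vanishing initial data vanishes.

At a regular motion, (20) makes $\mathcal L:X_+\to Y_+$ invertible. A Jacobi field in $X_-$ annihilates $\mathcal LX_+=Y_+$, so it vanishes. Hence $\mathcal L:X_-\to Y_-$ is invertible too, and Section III B applies. Moreover $\mathcal L:X_0\to Y_0$ is onto, with a kernel of dimension $d$. By the implicit function theorem, the nearby motions form a smooth $d$-dimensional manifold. They are regular, because invertibility is an open condition.

Conversely, suppose that a nonzero Jacobi field $u$ lies in $X_+$. Then $(1-\chi)u\in X_+\cap X_-$. For every Jacobi field $\tilde u$ we get

$$\Omega(u,\tilde u)=-\langle\tilde u,\mathcal L(1-\chi)u\rangle=0,$$

so $\Omega$ is degenerate. We have proved the following statement.

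> **Main result.** Assume (B), and consider a motion along which $\det C_\alpha\neq0$. Its Jacobi fields form a space of finite dimension at least $2n-m-\nu$. The conserved form (9) is nondegenerate on this space if and only if the motion is regular.
>
> The regular motions are open among all motions and form a symplectic manifold of dimension exactly $2n-m-\nu$. Its Poisson bracket is (17). This bracket is antisymmetric and obeys the Leibniz and Jacobi identities. All equations (7), including the constraints, may be imposed inside it at every time.

The Jacobi identity follows because $\Omega$ is closed. The last assertion holds because (7) is an identity on this manifold.

### B. Existence of regular motions

*Weak coupling.* Multiply $h$ and $\psi$ by $\epsilon$. At $\epsilon=0$ every motion is regular. By the implicit function theorem, any bounded set of free motions continues to regular motions for small $\epsilon$. The propagators in (17) are then the convergent series $\sum_j(G_\pm^0V)^jG^0_\pm$, where $G^0_\pm$ are the free propagators.

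*Quadratic Hamiltonians of any strength.* Let $H$ be quadratic and $\phi$ affine, both with constant coefficients, and assume (A). Then

$$V=T^\alpha\Big(2\cosh\frac r2\Big)^{-2\alpha}\mathrm{diag}(\partial_z^2H,0),$$

while $\mathcal L^0$ does not depend on $T$. Regularity fails only if $T^{-\alpha}$ is an eigenvalue of the fixed compact operator $T^{-\alpha}G_+^0V$. There are finitely many such $T$ in any bounded interval. For all other $T$, the full set of motions is an affine symplectic space of dimension $d$.

*Time-independent nonlinear constraints.* Suppose that $H$ and $\phi$ are time independent and agree, outside a ball, with a quadratic form and with $\Phi z$. Assume (A) and $\delta_0>0$, and take $\delta<\delta_0+\alpha$. Let $\mu=(1+|r|)^je^{\delta_0|r|}$, where $j$ is the least integer for which all free motions have $\zeta=O(\mu)$.

The main result then holds near any motion with $|\zeta|\ge c\mu$ at large $|r|$, for some $c>0$. Here neighbourhoods are taken with the additional norm $\sup|\zeta|/\mu$.

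Indeed, all curves in a small such neighbourhood are outside the ball for $|r|>r_0$. We may switch off the nonlinear terms there without changing the motions, and the modified system satisfies (B). It remains to check that the additional norm does not change the topology on its motions.

Choose $\delta'$ with $\max(0,\delta-\alpha)<\delta'<\delta_0$, avoiding the real parts of the zeros of $\det L$. Let $u$ be the difference of two nearby motions. By (19), $\mathcal L^0u$ has norm $O(\|u\|_{X_0})$ in $\cosh(\delta'r)Y$. As in Section III A, $\mathcal L^0$ has a bounded right inverse for this weight. So $u$ is a free motion plus an element of $\cosh(\delta'r)X$, both of norm $O(\|u\|_{X_0})$. Its $\zeta$ component is therefore bounded by $\mathrm{const}\cdot\|u\|_{X_0}\,\mu$, as required.

### C. Quantization

In the regular quadratic case, choose a motion $u_0$ and a Darboux basis $e_j,e_j'$ of the Jacobi fields. On the Schwartz space of $\mathbb R^{d/2}$, with coordinates $s_j$, set

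$$\hat u=u_0+\sum_j\Big(e_j\,s_j-i\hbar\,e_j'\,\frac{\partial}{\partial s_j}\Big).$$

By linearity, these operators satisfy (7) exactly, and

$$[\hat z_i(t),\hat z_j(s)]=i\hbar\,\{z_i(t),z_j(s)\}^*.\tag{21}$$

In the nonlinear case we can use Fedosov's theorem that every symplectic manifold has an associative formal star product [19]. It quantizes the regular motions with $F_1\star F_2-F_2\star F_1=i\hbar\{F_1,F_2\}^*+O(\hbar^2)$.

## V. The Relativistic Free Particle

The example of Ref. [4] has $\alpha=1/2$, $H=0$ and

$$\phi_1=\tfrac12\big(p_0^2+P_0^2-\mathbf p^2-\mathbf P^2-M^2\big),\qquad\phi_2=q^0+Q^0-t.$$

We take $M>0$, four spacetime dimensions and $(a,b)=(-1,1)$. On the constraint surface $\det C_{1/2}=-(p_0^2+P_0^2)\le-M^2$. The constraint $\phi_1$ does not satisfy (B), so we construct motions directly. Equations (7) read

$$D_-\mathbf p=0=D_+\mathbf P,\qquad D_-p_0=\lambda_2=D_+P_0,\tag{22}$$

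$$D_+q^0=\lambda_1p_0,\quad D_-Q^0=\lambda_1P_0,\quad D_+\mathbf q=-\lambda_1\mathbf p,\quad D_-\mathbf Q=-\lambda_1\mathbf P.\tag{23}$$

Put $t=\cos\vartheta$ and $w=e^{i\vartheta}$, with $0<\vartheta<\pi$. The Legendre polynomials $\mathscr P_j$ satisfy [20]

$$I_+^{1/2}\mathscr P_j+iI_-^{1/2}\mathscr P_j=\sqrt{2/\pi}\;\frac{w^{j+1/2}}{j+\frac12}.\tag{24}$$

Let $\mathcal R$ be the space of real rational functions of $w$ whose only possible poles in the closed unit disc are simple poles at $\pm1$. For $f,g\in\mathcal R$, define $P_0+ip_0=w^{1/2}f(w)$. Define $q^0$ from $g$ by the linear substitution

$$w^j\mapsto\mathscr P_j(t),\qquad(1\pm w)^{-1}\mapsto(2\pm2t)^{-1/2}.$$

Writing a bar for the time average, we have

$$I_+^{1/2}P_0+I_-^{1/2}p_0=\sqrt{\pi/2}\,f(0)\equiv E,\tag{25}$$

$$D_-q^0+iD_+q^0=\sqrt{2/\pi}\;\frac{w^{1/2}g(w)}{\sin\vartheta},\qquad\bar q^0=g(0).\tag{26}$$

For monomials these identities follow from (24). For $(1\pm w)^{-1}$ they follow from $I_\pm^{1/2}(1\pm t)^{-1/2}=\sqrt\pi$ and from (4) with exponents $\sigma=\mp1/4$. The rest of an element of $\mathcal R$ is a geometrically convergent power series, so they hold in general.

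*Momenta.* For nonzero vectors $\boldsymbol\eta$ and $\boldsymbol\xi$, take

$$\mathbf p=\frac{\boldsymbol\eta}{\sqrt{\pi(1-t)}},\qquad\mathbf P=\frac{\boldsymbol\xi}{\sqrt{\pi(1+t)}},\qquad\mathcal N=M^2+\mathbf p^2+\mathbf P^2.$$

The quadratic polynomial $4(1-t^2)\mathcal N$ is positive on $[-1,1]$. By the Fejér–Riesz theorem it equals $|S(w)|^2$ for a unique real quadratic $S$ with $S(0)>0$ and no zeros in the closed disc. This factor depends smoothly on $\boldsymbol\eta$ and $\boldsymbol\xi$. Choose

$$f(w)=\frac{S(w)}{1-w^2}\,\frac{\kappa-w}{1-\kappa w},\qquad0<\kappa<1.\tag{27}$$

Then $|f|^2=\mathcal N$ on the unit circle, which is the constraint $\phi_1=0$. The derivative of (25) gives the second equation in (22).

*Coordinates.* Regard $t=(w+w^{-1})/2$ as a function of $w$, and set

$$Z=-f(0)\,t-\frac{f'(0)}2+\frac{A_+}{1+t}+\frac{A_-}{1-t},\qquad g=\frac1w\Big[\frac Zf+\frac{w^2+w^{-1}}2\Big].\tag{28}$$

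The real constant $A_+$ is free. We fix $A_-$ by requiring $Z=0$ at $t_\kappa=(\kappa+\kappa^{-1})/2$, which removes the pole of $g$ at $w=\kappa$. Near the origin $Z/f=-1/(2w)+O(w)$, so $g$ is regular there. At $w=\pm1$ its poles are at most simple. Hence $g\in\mathcal R$.

Put $Q^0=t-q^0$. Equation (24) gives $D_-t=\sqrt{2/\pi}\,\cos(3\vartheta/2)/\sin\vartheta$. Combining this with (26),

$$D_-Q^0-iD_+q^0=\lambda_1(P_0-ip_0),\qquad\lambda_1=-\sqrt{2/\pi}\;\frac{Z}{\mathcal N\sin\vartheta}.$$

Since $\lambda_1$ is real, the first two equations in (23) hold. The other two are solved, with constant vectors $\mathbf c$ and $\mathbf c'$, by

$$\mathbf q=\frac{\mathbf c}{\sqrt{1+t}}-I_+^{1/2}(\lambda_1\mathbf p),\qquad\mathbf Q=\frac{\mathbf c'}{\sqrt{1-t}}-I_-^{1/2}(\lambda_1\mathbf P).$$

The ratio $Z/\mathcal N$ is smooth on $[-1,1]$. Thus $\rho^{3/4}\lambda_1\mathbf p$ and $\rho^{3/4}\lambda_1\mathbf P$ equal $e^{r/4}$ and $e^{-r/4}$ times smooth functions of $t$. By (2), its reflection and the formulas above, all components of $z$ are $O(\rho^{-1/2})$. The same holds for their derivatives in $r$ and in the parameters. These solutions are therefore motions for $1/4<\delta<1/2$. They depend on the $14=2n-m$ parameters $(\kappa,\boldsymbol\eta,\boldsymbol\xi,A_+,\mathbf c,\mathbf c')$.

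*Brackets.* In (9), transpose $I_+^{1/2}$ from $q$ to $p$. Then use (25), the constraint $\phi_2=0$, and the relations $I_-^{1/2}\mathbf p=\boldsymbol\eta$ and $I_+^{1/2}\mathbf P=\boldsymbol\xi$. We find

$$\Omega=\tfrac12\big(d\bar q^0\wedge dE+d\bar q^i\wedge d\eta_i-d\bar Q^i\wedge d\xi_i\big).\tag{29}$$

Equations (27) and (28) give

$$E=\sqrt{\pi/2}\,\kappa S(0),\qquad\frac{\partial\bar q^0}{\partial A_+}=\frac4{f(0)(1+t_\kappa)}\ne0.$$

The vectors $\mathbf c,\mathbf c'$ shift $\bar{\mathbf q},\bar{\mathbf Q}$ freely. So the variables in (29) are global coordinates on the family, and the family is symplectic. Its nonzero fundamental brackets are

$$\{\bar q^0,E\}^*=2,\qquad\{\bar q^i,\eta_j\}^*=2\delta^i_j,\qquad\{\bar Q^i,\xi_j\}^*=-2\delta^i_j.$$

All other brackets follow from the explicit solution. For example,

$$\{q^i(t),p_j(s)\}^*=\frac{\sqrt{2/\pi}\;\delta^i_j}{\sqrt{(1+t)(1-s)}},\qquad\{Q^i(t),P_j(s)\}^*=-\frac{\sqrt{2/\pi}\;\delta^i_j}{\sqrt{(1-t)(1+s)}}.\tag{30}$$

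The momenta depend only on $(E,\boldsymbol\eta,\boldsymbol\xi)$, and the coordinates are affine in the barred variables. We replace $\bar q^0,\bar q^i,\bar Q^i$ by $2i\hbar\,\partial_E$, $2i\hbar\,\partial_{\eta_i}$ and $-2i\hbar\,\partial_{\xi_i}$, with symmetric ordering. These operators act on test functions on the range of $(E,\boldsymbol\eta,\boldsymbol\xi)$.

Each $z_i(t)$ then becomes a multiple of a Lie derivative on half-densities plus a multiplication operator. Commutators of such operators reproduce their Poisson brackets exactly. Hence (21) holds without corrections in $\hbar$, and both constraints hold as operator identities.

## VI. Conclusions and perspectives

We have constructed a Dirac bracket on the solutions of the constrained RL equations. It satisfies the Jacobi identity and respects both the constraints and the dynamics. The second-class condition is $\det C_\alpha\neq0$, and the regular phase space has dimension $2n-m-\nu$. This dimension can change with the fractional order while the constraints stay fixed. Regular quadratic systems and a fourteen-dimensional family of relativistic motions admit exact operator commutation relations.

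The results have the following limits. The count refers to solutions less singular than $\rho^{\alpha/2-1}$, the convergence threshold of (9). The nonlinear result needs the endpoint hypotheses of Section IV, and its general quantization is a formal series in $\hbar$. We do not claim that the family of Section V contains every motion of the particle.

A natural next step is the case of singular $C_\alpha$, which arises, for instance, when $q=Q$ is imposed as a constraint. It calls for a fractional version of Dirac's algorithm for secondary constraints.
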